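\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Critical axisymmetric flows]{Global well-posedness for axisymmetric Boussinesq and Navier-Stokes flows with critical dissipation or critical forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

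\begin{abstract}
We study three-dimensional axisymmetric flows without swirl, with data of any size. We prove that the Boussinesq system with viscosity $|D|^\alpha$ and heat diffusion $|D|^\beta$ is globally well posed on the critical line $\alpha+\beta=1$ for $\alpha>2/3$, and with no heat diffusion for $1\le\alpha<2$. We also prove that the Navier-Stokes equations are globally well posed for initial data in $H^{1/2}$ and forces in $L^2_tH^{-1/2}$. This condition on the force is sharp.
\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq system describes an incompressible fluid set in motion by buoyancy. With fractional dissipation, it reads
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+|D|^\alpha v+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho+\kappa|D|^\beta\rho=0,\\
\dive v=0,\qquad (v,\rho)_{|t=0}=(v_0,\rho_0).
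\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the temperature $\rho$ and the pressure $p$. We write $|D|=(-\Delta)^{1/2}$, and $\kappa\ge0$ is a constant. For $\alpha=2$, the first equation is an instance of the forced Navier-Stokes system
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p=f,\qquad \dive v=0,\qquad v_{|t=0}=v_0.
\end{equation}

A central question about \eqref{B} is how much dissipation is needed to prevent singularities. A bounded temperature produces at best a velocity in $C^\alpha$, whereas $|D|^\beta$ can balance a drift in $C^{1-\beta}$. The line $\alpha+\beta=1$ is therefore called critical. In dimension two, its endpoints were treated by Hmidi, Keraani and Rousset \cite{HKR1,HKR2}. Global regularity on this line was then obtained for $\alpha>0.9132\ldots$ \cite{JMWZ}, $\alpha>0.7981\ldots$ \cite{SW} and $\alpha>10/13$ \cite{WXXY}, and for $\alpha>2/3$ with small temperature \cite{SWXY}. Very recently, Li, Wu, Xu and Ye \cite{LWXY} reached $\alpha>0.637\ldots$ for large data.

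In dimension three, results for large data require some structure. Let $(r,\theta,z)$ be cylindrical coordinates, and suppose that $v$ is axisymmetric without swirl:
$$v=v^r(t,r,z)e_r+v^z(t,r,z)e_z .$$
Then $\curl v=r\zeta e_\theta$ for a scalar $\zeta$. If $f$ has the same form, \eqref{NS} gives
\begin{equation}\label{zeta}
\partial_t\zeta+v\cdot\nabla\zeta-\Delta_*\zeta=\frac{\partial_zf^r-\partial_rf^z}{r},\qquad \Delta_*:=\Delta+\frac2r\partial_r .
\end{equation}
When $f=0$ the Lebesgue norms of $\zeta$ do not increase. This is the basis of the global regularity theorems of Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}. Near the axis, however, the right-hand side of \eqref{zeta} costs two derivatives of $f$. Abidi \cite{Ab} was able to allow $v_0\in H^{1/2}$ and $f\in L^2_{\rm loc}(\RR_+;H^s)$ with $s>1/4$. This does not cover the force $\rho e_z$, for which only Lebesgue bounds are available when $\kappa=0$. After a first result for temperatures supported away from the axis \cite{AHK}, Hmidi and Rousset used the equation satisfied by $\rho$ to cancel the source term, and obtained the following.

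\begin{Theo}[\cite{HR1}]\label{thHR}
Let $\alpha=\beta=2$ and $\kappa\ge0$. If $v_0\in H^1$ is divergence free and axisymmetric without swirl, $\zeta_0\in L^2$, and $\rho_0\in L^2\cap B^0_{3,1}$ is axisymmetric, then \eqref{B} has a unique global strong solution.
\end{Theo}

Later works treat zero viscosity with full heat diffusion \cite{HR2}, horizontal Laplacians \cite{MZ1,MZ2} and rougher data \cite{HZ}. All of them use a dissipation of order two. To our knowledge, no global result for large axisymmetric data was known at any point of the critical line. Our first theorem covers a third of it.

\begin{Theo}\label{th1}
Assume that one of the following holds:
$$\text{\rm(a)}\quad \tfrac23<\alpha<1,\quad\beta=1-\alpha,\quad\kappa>0;\qquad\qquad\text{\rm(b)}\quad 1\le\alpha<2,\quad\kappa=0.$$
Let $m\ge3$ be an integer. Let $v_0\in H^m$ be divergence free and axisymmetric without swirl, and let $\rho_0\in H^m$ be axisymmetric with $|x|\rho_0\in L^\infty$. Then \eqref{B} has a unique global solution $(v,\rho)\in C(\RR_+;H^m)$.
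\end{Theo}

Our second theorem shows that for the usual viscosity the force needs no structure at all. It only has to belong to the critical space in which the local theory of Fujita and Kato is set.

\begin{Theo}\label{th2}
Let $v_0\in H^{1/2}$, with $\dive v_0=0$, and $f\in L^2_{\rm loc}(\RR_+;H^{-1/2})$ be axisymmetric without swirl. Then \eqref{NS} has a unique global solution
\begin{equation}\label{FK}
v\in C(\RR_+;H^{1/2})\cap L^2_{\rm loc}(\RR_+;H^{3/2}).
\end{equation}
\end{Theo}

\begin{cor}\label{cor}
Let $\alpha=\beta=2$ and $\kappa\ge0$. Let $v_0$ be as in Theorem \ref{th2}, and let $\rho_0\in L^p$ be axisymmetric, with $3/2<p\le2$. Then \eqref{B} has a global solution with $\rho\in L^\infty(\RR_+;L^p)$ and $v$ in the class \eqref{FK}. The bounds do not depend on $\kappa$.
\end{cor}

\begin{Rema}
The exponent $-1/2$ in Theorem \ref{th2} is optimal. Let $U\ne0$ be a divergence free test field, axisymmetric without swirl. Then $v=(1-t)^{-1/2}U(x/\sqrt{1-t})$ leaves the class \eqref{FK} at $t=1$. It solves \eqref{NS} with a force such that $\|f(t)\|_{H^{-s}}\lesssim(1-t)^{s/2-3/4}$ for $0\le s<3/2$. This force is in $L^2(0,1;H^{-s})$ for every $s>1/2$. Without the symmetry assumption, even smooth forces can produce a singularity, according to \cite{OAI,LR}.
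\end{Rema}

\begin{Rema}
We do not claim that the threshold $2/3$ in Theorem \ref{th1} is optimal. The rest of the critical line, and flows with swirl, are not covered by our arguments.
\end{Rema}

We now describe the proofs. For Theorem \ref{th1} we write $v=u+w_1+w_2$. The field $w_1$ is linear in $\rho$, and subtracting it is the diagonalization of \cite{HKR1,HR1}. The field $w_2$ is quadratic in $\rho$. A quadratic correction was introduced in dimension two in \cite{LWXY}, where the argument also ends with Silvestre's regularity theorems. Our correction is defined differently, by an explicit integral that can be estimated pointwise by maximal functions. This makes weights that are singular on the axis available. The main step, which has no planar counterpart, is an $L^2$ estimate for $(\curl u)/r$. It requires a bound on the length of the portion of the axis that $\rho$ can invade. The energy alone gives too weak a bound, so we estimate this length and $(\curl u)/r$ together.

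For Theorem \ref{th2} we split the velocity into a regular part and a small rough part, in the spirit of Calder\'on \cite{Ca}. The rough part absorbs the force. It is kept small by an artificial damping, similar to the nudging term of \cite{AOT}, whose strength grows with the distance to the axis. What the damping removes is passed to the regular part, for which we use \eqref{zeta} with the weight $1-e^{-r^2}$. We obtain a small data theorem in norms that are subcritical at low frequencies. Arbitrary data become small in these norms after a dilation.

Section \ref{s2} collects the tools. In Section \ref{s3} we construct the new unknown for \eqref{B} and estimate the source term in its equation. Section \ref{s4} contains the a priori estimates for both problems, and the proofs are completed in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$, $\la x\ra=(1+|x|^2)^{1/2}$ and $H^\infty=\bigcap_mH^m$. A solution is called smooth if it is continuous in time with values in $H^\infty$. We denote by $\cP$ the Leray projector and by $\cM$ the Hardy-Littlewood maximal operator. The Littlewood-Paley operators $\Delta_j$, $j\ge-1$, and $S_n=\sum_{j<n}\Delta_j$ are built with radial functions \cite{BCD}, and $h_j$ is the kernel of $\Delta_j$.

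A Fourier multiplier $\mathcal A$ has \emph{order} $s$ if its symbol is smooth and its derivatives of order $l$ are $O(\la\xi\ra^{s-l})$. The kernels $K_n$ of $\Delta_n\mathcal A$ then satisfy
\begin{equation}\label{ker}
|K_n(x)|+2^{-n}|\nabla K_n(x)|\lesssim 2^{n(3+s)}\la2^nx\ra^{-20}.
\end{equation}

We call \emph{admissible} the spaces $L^p$, $2\le p\le\infty$, and
$$X_a=L^2(\RR^3;r^{-2a}dx),\qquad 0<a<1 .$$
Since $r^{-2a}$ is an $A_2$ weight, $\cM$ is bounded on every admissible space $X$, and so are the Riesz transforms if $X\neq L^\infty$ \cite[Chapter V]{St}. In particular $\|\Delta_j\mathcal Ag\|_X\lesssim2^{js}\|\Delta_jg\|_X$. If $X\ne L^\infty$ and $b\in H^\infty$ is divergence free, then $\|\nabla b\|_X\lesssim\|\curl b\|_X$. The Hardy inequality in the two horizontal variables gives
\begin{equation}\label{hardy}
\|r^{-s}g\|_2\lesssim\|g\|_{H^s},\qquad0\le s<1.
\end{equation}

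Axisymmetric fields without swirl will be called \emph{meridional}. They are the fields that commute with all the isometries fixing the axis pointwise, so they are preserved by $\cP$ and by radial multipliers. The curl of a meridional field is \emph{azimuthal}, that is, of the form $H=r\Gamma(r,z)e_\theta$. For smooth fields $b$ meridional and $H$ azimuthal, we have
\begin{equation}\label{axi}
|b^r|\le r|\nabla b|,\qquad|H|\le r|\nabla H|,\qquad H\cdot\nabla b=\frac{b^r}rH,\qquad\Delta H=r(\Delta_*\Gamma)e_\theta .
\end{equation}
An integration by parts gives, for axisymmetric functions,
\begin{equation}\label{star}
-\int\Gamma\,\Delta_*\Gamma\,dx=\|\nabla\Gamma\|_2^2+2\pi\int_\RR\Gamma(0,z)^2dz .
\end{equation}
The following lemma is well known, see for instance \cite{MZ1}.

\begin{lem}\label{lBS}
Let $b$ be meridional and divergence free, with $\nabla b\in H^\infty$. Write $\curl b=r\zeta e_\theta$ and $\vartheta=b^r/r$. Then
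$$\|\vartheta\|_6\lesssim\|\nabla\vartheta\|_2\le\|\zeta\|_2,\qquad|\nabla b|\lesssim|\vartheta|+r\big(|\nabla\vartheta|+|\zeta|\big).$$
\end{lem}

\begin{proof}
The radial component of $\Delta b=-\curl\curl b$ reads $\Delta_*\vartheta=\partial_z\zeta$. We multiply by $\vartheta$ and use \eqref{star}. The pointwise bound follows from $b^r=r\vartheta$, $\partial_zb^z=-2\vartheta-r\partial_r\vartheta$ and $\partial_rb^z=r\partial_z\vartheta-r\zeta$.
\end{proof}

For $n\ge-1$, $0<s\le1$ and $X$ admissible, we set
\begin{gather*}
\osc_nb(x)=\int2^{3n}\la2^ny\ra^{-10}|b(x+y)-b(x)|\,dy,\\
[b]_{s,X}=\sup_{n\ge-1}\ 2^{ns}\inf_{b=b'+b''}\big(2^{-n}\|\nabla b'\|_X+\|b''\|_X\big).
\end{gather*}
We have $\osc_nb\lesssim\cM b$ and, by Taylor's formula, $\osc_nb\lesssim2^{-n}\cM(\nabla b)$. Hence
\begin{equation}\label{osc}
\|\osc_nb\|_X\lesssim2^{-ns}[b]_{s,X}.
\end{equation}
Clearly $[b]_{s,X}\lesssim\|\nabla b\|_X$. Since $|\Delta_jb|\lesssim\osc_jb$ for $j\ge0$, and since one may choose $b'=S_nb$, we also have
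\begin{equation}\label{bes}
\|b\|_X+[b]_{s,X}\approx\sup_{j\ge-1}2^{js}\|\Delta_jb\|_X,\qquad0<s<1.
\end{equation}
For $X=L^\infty$ this is the H\"older norm of $C^s$.

\begin{lem}\label{lT}
Let $0<\sigma<s\le1$ and $\rho\in L^\infty$. Let $K_l$, $l\ge-1$, be matrix kernels satisfying \eqref{ker} with order $\sigma$, and set
$$\mathcal Tb=\sum_l\mathcal T_lb,\qquad\mathcal T_lb(x)=\int K_l(x-y)\big(b(y)-b(x)\big)\rho(y)\,dy .$$
Then $\|\mathcal Tb\|_X+[\mathcal Tb]_{s-\sigma,X}\lesssim\|\rho\|_\infty[b]_{s,X}$ for every admissible $X$.
\end{lem}

\begin{proof}
We normalize $\|\rho\|_\infty=[b]_{s,X}=1$. For any field $c$,
$$|\mathcal T_lc|\lesssim2^{l\sigma}\osc_lc\lesssim 2^{l\sigma}\cM c,\qquad|\nabla\mathcal T_lc|\lesssim2^{l\sigma}\big(2^l\osc_lc+|\nabla c|\big)\lesssim2^{l\sigma}\cM(\nabla c).$$
By \eqref{osc}, $\sum_{l\ge n}\|\mathcal T_lb\|_X\lesssim2^{n(\sigma-s)}$. In particular $\|\mathcal Tb\|_X\lesssim1$. Given $n$, we choose $b=b'+b''$ with $2^{-n}\|\nabla b'\|_X+\|b''\|_X\le2^{1-ns}$. Then
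$$\sum_{l<n}\big(2^{-n}\|\nabla\mathcal T_lb'\|_X+\|\mathcal T_lb''\|_X\big)\lesssim2^{n(\sigma-s)}.$$
It remains to take $\sum_{l<n}\mathcal T_lb'$ as the regular part of $\mathcal Tb$.
\end{proof}

If $v$ and $H$ are divergence free, integrations by parts give
\begin{equation}\label{com}
\begin{aligned}
{}[\Delta_j,v\cdot\nabla]H(x)&=\int\big((v(y)-v(x))\cdot\nabla h_j(x-y)\big)H(y)\,dy,\\
\Delta_j(H\cdot\nabla v)(x)&=\int\big(H(y)\cdot\nabla h_j(x-y)\big)\big(v(y)-v(x)\big)\,dy .
\end{aligned}
\end{equation}
We finally record three known results.

\begin{prop}\label{known}
\begin{enumerate}
\item {\rm(\cite{CMZ})} For $2\le p<\infty$, $0<\alpha\le2$, $j\ge0$ and $g_j=\Delta_jg$,
$$\int|g_j|^{p-2}g_j\,|D|^\alpha g_j\,dx\ge c\,2^{j\alpha}\|g_j\|_p^p .$$
\item {\rm(\cite{Vi,HK})} If $\partial_t\rho+v\cdot\nabla\rho=0$ and $\dive v=0$, then
$$\|\rho(t)\|_{B^0_{\infty,1}}\lesssim\|\rho_0\|_{B^0_{\infty,1}}\Big(1+\int_0^t\|\nabla v\|_\infty\Big),\qquad\text{where }\ \|\rho\|_{B^0_{\infty,1}}=\sum_j\|\Delta_j\rho\|_\infty .$$
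\item {\rm(\cite{Si1,Si2})} Let $\kappa>0$, $0<\beta<1$ and $t_1<t_2<T$. Let $\rho$ be a bounded classical solution of $\partial_t\rho+v\cdot\nabla\rho+\kappa|D|^\beta\rho=0$ on $[t_1,T]\times\RR^3$. If $v\in L^\infty(t_1,T;C^{1-\beta})$, then $\rho\in L^\infty(t_2,T;C^\delta)$ for some $\delta>0$. If $v\in L^\infty(t_1,T;C^{1-\beta+\delta})$ with $0<\delta<\beta$, then $\nabla\rho$ is bounded on $[t_2,T]\times\RR^3$. The exponent and the bounds depend on $(v,\rho)$ only through $\sup|\rho|$ and the stated norm of $v$.
\end{enumerate}
\end{prop}

\section{About a change of unknown}\label{s3}

In this section and in Section \ref{s41}, $(v,\rho)$ is a smooth solution of \eqref{B} on $[0,T]$, under the assumptions of Theorem \ref{th1}. Constants may depend on $\alpha$, $\kappa$ and on upper bounds for $T$, $\|(v_0,\rho_0)\|_{H^3}$ and $\|\la x\ra\rho_0\|_\infty$. The maximum principle and the energy inequality give
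\begin{equation}\label{energy}
\|\rho\|_{L^\infty_T(L^2\cap L^\infty)}+\|v\|_{L^\infty_TL^2}+\|v\|_{L^2_TH^{\alpha/2}}\lesssim1 .
\end{equation}
In case (b) we put $\beta=0$. In both cases we set $\tau=(1-\beta)/2$, so that $\beta<1/3<\tau\le\alpha/2$. We can therefore fix $\sigma$ and $a$ such that
\begin{equation}\label{par}
\beta<\sigma<\tfrac13,\qquad\tfrac12<a<1,\qquad\sigma<\tau+a-1 .
\end{equation}

We choose $n_0\ge0$ such that $|\xi|^\alpha\ge2\kappa|\xi|^\beta$ on the support of the symbol of $I-S_{n_0}$, and define
$$\cN=(I-S_{n_0})\big(|D|^\alpha-\kappa|D|^\beta\big)^{-1},\qquad\cR=\cN\curl .$$
The multiplier $\cN\cP$ has order $-\alpha\le\sigma-1$, and $\cR=\curl\cN\cP$ has order $\sigma$. We write $D_t=\partial_t+v\cdot\nabla$ and
$$\cC(b,g)=[\cR,b\cdot\nabla]g+\cR g\cdot\nabla b .$$
For every smooth vector field $g$, we then have
\begin{equation}\label{Rg}
\big(D_t+|D|^\alpha\big)\cR g-\cR g\cdot\nabla v=(I-S_{n_0})\curl g+\cR\big(D_t+\kappa|D|^\beta\big)g-\cC(v,g).
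\end{equation}

Let $k_n$ be the kernel of $\rho\mapsto\Delta_n\cR(\rho e_z)$. It has the form $\nabla\phi_n\times e_z$ with $\phi_n$ radial, so it is divergence free. For $b\in H^\infty$ we set
$$\cB(b)=\sum_n\cB_n(b),\qquad\cB_n(b)(x)=\int k_n(x-y)\times\big(b(y)-b(x)\big)\rho(y)\,dy .$$
The field $\cB(b)$ is the sum of $b\times\cR(\rho e_z)$ and of a multiplier of order $\sigma$ applied to $\rho b$. It thus belongs to $H^\infty$, and it is meridional if $b$ is. When $\dive b=0$,
$$\curl_x\big(k_n(x-y)\times(b(y)-b(x))\big)=\big((b(y)-b(x))\cdot\nabla\big)k_n(x-y)+k_n(x-y)\cdot\nabla b(x).$$
Integrating against $\rho(y)$ and summing over $n$, we find
\begin{equation}\label{curlB}
\curl\cB(b)=\cC(b,\rho e_z).
\end{equation}
We now define
\begin{gather*}
g_1=\rho e_z,\qquad w_1=\cN\cP g_1,\qquad g_2=\cB(w_1),\qquad w_2=\cN\cP g_2,\\
u=v-w_1-w_2,\qquad G=\curl u=\curl v-\cR(g_1+g_2).
\end{gather*}
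The fields $w_1$, $w_2$ and $u$ are smooth, meridional and divergence free. The description of $\cB$ just given shows that $\|G(0)\|_{H^2}\lesssim1$.

\begin{lem}\label{lw}
For every admissible $X$,
$$\|w_1\|_X+[w_1]_{1-\sigma,X}+\|g_2\|_X+[g_2]_{1-2\sigma,X}+\|w_2\|_X+\|\nabla w_2\|_X\lesssim\|\rho\|_X .$$
\end{lem}

\begin{proof}
The bounds for $w_1$ follow from \eqref{bes}, and those for $g_2$ from Lemma \ref{lT}. By \eqref{bes} again, $2^j\|\Delta_jw_2\|_X\lesssim2^{j(3\sigma-1)}\|\rho\|_X$, which is summable.
\end{proof}

The purpose of the two corrections is to obtain a source term that loses only $\sigma$ derivatives and is linear in $u$.

\begin{prop}\label{pF}
The field $G$ satisfies
\begin{equation}\label{G}
\partial_tG+v\cdot\nabla G+|D|^\alpha G=G\cdot\nabla v+F,
\end{equation}
where, for every admissible $X\ne L^\infty$ and every $j\ge-1$,
$$\|\Delta_jF\|_X\lesssim2^{j\sigma}\big(\|G\|_X+\|\rho\|_X\big).$$
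\end{prop}

\begin{proof}
We subtract \eqref{Rg}, with $g=g_1+g_2$, from the vorticity equation. Since $(D_t+\kappa|D|^\beta)g_1=0$ and $\curl g_2=\cC(w_1,g_1)$, we get \eqref{G} with
$$F=S_{n_0}\curl(g_1+g_2)-\kappa\cR|D|^\beta g_2+\curl\cB(u+w_2)+\cC(v,g_2)-\cR D_tg_2 .$$
Let $A=\|G\|_X+\|\rho\|_X$. Lemma \ref{lw}, applied in $X$ and in $L^\infty$, gives
\begin{equation}\label{A}
[u+w_2]_{1,X}+[v]_{1-\sigma,X}\lesssim A,\qquad\|w_1\|_{C^{1-\sigma}}+\|g_2\|_{C^{1-2\sigma}}+\|\cR g_2\|_\infty\lesssim1 .
\end{equation}

\emph{The first three terms.} The first one has only low frequencies, and its norm in $X$ is $O(A)$. For the second, $\|\Delta_j\cR|D|^\beta g_2\|_X\lesssim2^{j(4\sigma-1)}A$, and $4\sigma-1<\sigma$. For the third, Lemma \ref{lT} with $s=1$ yields
$$\|\Delta_j\curl\cB(u+w_2)\|_X\lesssim2^j\|\osc_j\cB(u+w_2)\|_X\lesssim2^{j\sigma}A .$$

\emph{The fourth term.} We write
$$\Delta_j\cC(v,g_2)=[\Delta_j\cR,v\cdot\nabla]g_2-[\Delta_j,v\cdot\nabla]\cR g_2+\Delta_j(\cR g_2\cdot\nabla v).$$
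By \eqref{com} and \eqref{A}, the last two pieces are bounded pointwise by $C2^j\osc_jv$. Let $K_j$ be the kernel of $\Delta_j\cR$. Since $\dive v=0$, the first piece equals
$$\int\big((v(y)-v(x))\cdot\nabla\big)K_j(x-y)\,\big(g_2(y)-g_2(x)\big)\,dy,$$
which is bounded by $C2^{3j\sigma}\osc_jv\lesssim2^j\osc_jv$. We conclude with $2^j\|\osc_jv\|_X\lesssim2^{j\sigma}A$.

\emph{The last term.} It suffices to prove that $\|D_tg_2\|_X\lesssim A$. First,
$$D_tw_1=-[\cN\cP,v\cdot\nabla]g_1-\kappa\cN\cP|D|^\beta g_1 .$$
The commutator has the form $\mathcal Tv$ of Lemma \ref{lT}, with kernels given by the first derivatives of those of $\Delta_l\cN\cP$. The multiplier $\cN\cP|D|^\beta$ has order $2\sigma-1$. Hence
\begin{equation}\label{Dw}
[D_tw_1]_{1-2\sigma,X}\lesssim A .
\end{equation}
Next, we write $\delta b=b(y)-b(x)$. As $\dive v=0$, the operator $D_t$ acts under an integral in $y$ as $\partial_t+v(x)\cdot\nabla_x+v(y)\cdot\nabla_y$. Thus $D_t\cB_n(w_1)=\mathrm I_n+\mathrm{II}_n+\mathrm{III}_n$, with
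\begin{align*}
\mathrm I_n&=-\int\big((\delta v\cdot\nabla)k_n(x-y)\big)\times\delta w_1\ \rho(y)\,dy,\\
\mathrm{II}_n&=\int k_n(x-y)\times\delta(D_tw_1)\ \rho(y)\,dy,\\
\mathrm{III}_n&=-\kappa\int k_n(x-y)\times\delta w_1\ |D|^\beta\rho(y)\,dy .
\end{align*}
We have $|\mathrm I_n|\lesssim2^{2n\sigma}\osc_nv$ and $|\mathrm{II}_n|\lesssim2^{n\sigma}\osc_n(D_tw_1)$. By \eqref{osc}, \eqref{A} and \eqref{Dw}, both are $O(2^{n(3\sigma-1)}A)$ in $X$.

The term $\mathrm{III}_n$ occurs only in case (a), where $\beta>0$. For fixed $x$, we define $\psi$ by
$$k_n(x-y)\times\delta w_1=2^{n(2\sigma-1)}2^{3n}\psi\big(2^n(y-x)\big).$$
By \eqref{ker} and \eqref{A}, the $C^{1-\sigma}$ norm of $\psi$ on the unit ball centered at $y'$ is $O(\la y'\ra^{-10})$, uniformly in $x$ and $n$. Since $\beta<1-\sigma$, the integral formula for $|D|^\beta$ gives $\big||D|^\beta\psi(y')\big|\lesssim\la y'\ra^{-3-\beta}$. Moving $|D|^\beta$ onto $\psi$, we obtain $|\mathrm{III}_n|\lesssim2^{n(3\sigma-1)}\cM\rho$. The three bounds are summable in $n$ because $\sigma<1/3$.
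\end{proof}

\section{A priori estimates}\label{s4}

\subsection{The Boussinesq system}\label{s41}

We write $G=r\Gamma e_\theta$. The natural test function for \eqref{G} is $\Phi=G/r^2$. We begin with three inequalities that hold at each fixed time.

\begin{lem}\label{lG}
We have
\begin{gather}
\int|D|^\alpha G\cdot\Phi\,dx\ge c\,\|\Gamma\|_{\dot H^{\alpha/2}}^2,\label{coer}\\
\|r^a\Delta_j\Phi\|_2\lesssim2^{-j(\tau+a-1)}\|\Gamma\|_{H^\tau},\label{test}\\
\|G\|_{X_a}\lesssim\|\Gamma\|_{H^\tau}^a\|u\|_{H^\tau}^{1-a}.\label{interp}
\end{gather}
\end{lem}

\begin{proof}
For $s\ge0$, define $\Gamma_s$ by $e^{s\Delta}G=r\Gamma_se_\theta$. By \eqref{axi}, $\partial_s\Gamma_s=\Delta_*\Gamma_s$, so \eqref{star} gives
$$\int(\Gamma-\Gamma_s)\Gamma\,dx=\frac{\|\Gamma\|_2^2-\|\Gamma_s\|_2^2+\|\Gamma-\Gamma_s\|_2^2}2\ge\int_0^s\|\nabla\Gamma_{s'}\|_2^2\,ds'+\frac12\|\Gamma-\Gamma_s\|_2^2 .$$
We use the formula $|D|^\alpha=c_\alpha\int_0^\infty(I-e^{s\Delta})s^{-1-\alpha/2}ds$. By the theorems of Fubini and Plancherel, the left-hand side of \eqref{coer} is at least a constant times
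$$\int_0^\infty\big(s\|\nabla\Gamma_s\|_2^2+\|\Gamma-\Gamma_s\|_2^2\big)\frac{ds}{s^{1+\alpha/2}}\gtrsim\int_0^\infty\!\!\int\min(s|\xi|^2,1)\,|\widehat\Gamma(\xi)|^2d\xi\,\frac{ds}{s^{1+\alpha/2}} .$$
This proves \eqref{coer}.

By \eqref{hardy}, $|\int\Phi\cdot\varphi|\le\|r^{-\tau}\Gamma\|_2\|r^{\tau-1}\varphi\|_2\lesssim\|\Gamma\|_{H^\tau}\|\varphi\|_{H^{1-\tau}}$. Hence $\|\Phi\|_{H^{\tau-1}}\lesssim\|\Gamma\|_{H^\tau}$. For $i=1,2$ we have $x_i\Phi=\nu\Gamma$, where $\nu=x_ie_\theta/r$ satisfies $|\nu(x+y)-\nu(x)|\lesssim\min(1,|y|/r)$. The expression of the $H^\tau$ norm by differences then gives
$$\|x_i\Phi\|_{H^\tau}\lesssim\|\Gamma\|_{H^\tau}+\|r^{-\tau}\Gamma\|_2\lesssim\|\Gamma\|_{H^\tau}.$$
Now $2^j[x_i,\Delta_j]$ is a uniformly bounded Fourier multiplier, localized like $\Delta_j$. Therefore
$$\|\Delta_j\Phi\|_2\lesssim2^{j(1-\tau)}\|\Gamma\|_{H^\tau},\qquad\|r\Delta_j\Phi\|_2\lesssim2^{-j\tau}\|\Gamma\|_{H^\tau},$$
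and \eqref{test} follows from H\"older's inequality.

Finally, $re_\theta=(-x_2,x_1,0)$, so the azimuthal field $H_j=\Delta_jG-r(\Delta_j\Gamma)e_\theta$ has components $\pm[x_i,\Delta_j]\Gamma$. By \eqref{axi},
$$\|r^{-1}\Delta_jG\|_2\le\|\Delta_j\Gamma\|_2+\|\nabla H_j\|_2\lesssim2^{-j\tau}\|\Gamma\|_{H^\tau}.$$
We also have $\|\Delta_jG\|_2\lesssim2^{j(1-\tau)}\|u\|_{H^\tau}$. Thus $\|\Delta_jG\|_{X_a}\lesssim2^{-j(\tau+a-1)}\|\Gamma\|_{H^\tau}^a\|u\|_{H^\tau}^{1-a}$, and we sum over $j$ to get \eqref{interp}.
\end{proof}

The norm $\|\rho\|_{X_a}$ in Proposition \ref{pF} is not controlled by \eqref{energy}, since $\rho$ could fill a long thin tube around the axis. The next lemma shows that this requires $G$ to be large.

\begin{lem}\label{lrho}
For $t\le T$ we have $\displaystyle\|\rho(t)\|_{X_a}\lesssim1+\int_0^t\|G\|_{X_a}$.
\end{lem}

\begin{proof}
Fix $q>\max(6,2/(1-a))$ and let $\mu=\la x\ra^{1/2}$. Then $\mu\rho_0\in L^q$. If $1/\ell=1/2-1/q$, then $\ell>2$ and $a\ell<2$, so that $\la z\ra^{-1/2}r^{-a}\in L^\ell(\{r<1\})$. By H\"older's inequality,
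\begin{equation}\label{r1}
\|\rho\|_{X_a}\lesssim\|\rho\|_2+\|\mu\rho\|_q .
\end{equation}
The function $\mu\rho$ satisfies
$$\big(D_t+\kappa|D|^\beta\big)(\mu\rho)=\rho\,v\cdot\nabla\mu+\kappa\big[|D|^\beta,\mu\big]\rho .$$
In case (a), the commutator is dominated by the convolution of $|\rho|$ with the function $\min(|y|,|y|^{1/2})|y|^{-3-\beta}$, which lies in $L^1+(L^{6/5}\cap L^2)$. It is therefore bounded in $L^q$ by \eqref{energy}. We deduce that
\begin{equation}\label{r2}
\|\mu\rho(t)\|_q\lesssim1+\int_0^t\|\la r\ra^{-1/2}v\|_q .
\end{equation}
To justify this computation, one first replaces $\mu$ by $\min(\mu,n)$, which obeys the same bounds.

By Lemma \ref{lw}, $\|w_1+w_2\|_q\lesssim1$. To treat $u$, we view $\psi=\la r\ra^{1/2-a}|u|$ as a function on the half-plane $\Pi=\{(r,z):r>0\}$, with the measure $dr\,dz$. Since $q(1-a)\ge1$ and $a\ge1/2$, the two-dimensional Sobolev inequality gives
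$$\|\la r\ra^{-1/2}u\|_q\lesssim\|\psi\|_{L^q(\Pi)}\lesssim\|\psi\|_{H^1(\Pi)}\lesssim\|\nabla u\|_{X_a}+\|r^{-1/2}u\|_2 .$$
Applying \eqref{hardy} to a cut-off of $u$ near the axis, we bound the last term by a constant times $\|u\|_2+\|\nabla u\|_{L^2(r<2)}$. Hence $\|\la r\ra^{-1/2}v\|_q\lesssim1+\|G\|_{X_a}$, and we conclude with \eqref{r1} and \eqref{r2}.
\end{proof}

\begin{prop}\label{pLip}
The quantities $\|\Gamma\|_2$, $\|G\|_p$ for each $p\in[2,\infty)$, and $\|u\|_{W^{1,\infty}}$ are bounded on $[0,T]$ in terms of the data.
\end{prop}

\begin{proof}
\emph{Estimate of $\Gamma$.} By \eqref{axi}, $D_tG-G\cdot\nabla v=r(D_t\Gamma)e_\theta$. We multiply \eqref{G} by $\Phi$ and use \eqref{coer}, Proposition \ref{pF} and \eqref{test}:
$$\frac12\frac d{dt}\|\Gamma\|_2^2+c\|\Gamma\|_{\dot H^{\alpha/2}}^2\le\sum_{|j-l|\le1}\|\Delta_jF\|_{X_a}\|r^a\Delta_l\Phi\|_2\lesssim\big(\|G\|_{X_a}+\|\rho\|_{X_a}\big)\|\Gamma\|_{H^\tau}.$$
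The series converges by \eqref{par}. Since $\tau\le\alpha/2$, Young's inequality and Lemma \ref{lrho} yield
$$\|\Gamma(t)\|_2^2+\int_0^t\|\Gamma\|_{H^\tau}^2\lesssim1+\int_0^t\|\Gamma\|_2^2+\int_0^t\|G\|_{X_a}^2 .$$
By \eqref{interp}, $\|G\|_{X_a}^2\le\varepsilon\|\Gamma\|_{H^\tau}^2+C_\varepsilon\|u\|_{H^\tau}^2$ for every $\varepsilon>0$. Moreover $\|u\|_{H^\tau}\lesssim\|v\|_{H^{\alpha/2}}+\|g_1+g_2\|_2$ is bounded in $L^2(0,T)$. Gronwall's lemma gives $\|\Gamma\|_2\lesssim1$, and then $\|u^r/r\|_6\lesssim1$ by Lemma \ref{lBS}.

\emph{Estimate of $G$ in $L^p$.} Let $Q=|G|^{p/2-1}G$ and $\varphi=|G|^{p-2}G$. Denoting by $\delta$ the difference of the values at two points $x$ and $y$, we have the elementary inequalities
$$\delta G\cdot\delta\varphi\ge c_p|\delta Q|^2,\qquad|\delta\varphi|\lesssim|\delta Q|\big(|Q(x)|+|Q(y)|\big)^{1-2/p}.$$
The first one and the integral formula for $|D|^\alpha$ give
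$$\frac1p\frac d{dt}\|Q\|_2^2+c\|Q\|_{\dot H^{\alpha/2}}^2\le\int\frac{|v^r|}r|Q|^2dx+\int F\cdot\varphi\,dx .$$
The field $w=w_1+w_2$ is bounded in $C^{1-\sigma}$, and its horizontal part vanishes on the axis. Hence $|w^r|/r\lesssim r^{-\sigma}$, and the first integral is at most a constant times
$$\|u^r/r\|_6\|Q\|_{12/5}^2+\|r^{-\sigma/2}Q\|_2^2\lesssim\|Q\|_{H^{1/4}}^2 .$$
The second elementary inequality and H\"older's inequality give
$$\|\varphi(\cdot+y)-\varphi\|_{p'}\lesssim|y|^\tau\|Q\|_{H^\tau}\|Q\|_2^{1-2/p},$$
whence $\|\Delta_j\varphi\|_{p'}\lesssim2^{-j\tau}\|Q\|_{H^\tau}\|Q\|_2^{1-2/p}$. Since $\sigma<\tau$, Proposition \ref{pF} with $X=L^p$ shows that
$$\int F\cdot\varphi\,dx\lesssim\big(1+\|Q\|_2^{2/p}\big)\|Q\|_2^{1-2/p}\|Q\|_{H^\tau}.$$
As $1/4<\tau\le\alpha/2$, we arrive at $\frac d{dt}\|Q\|_2^2\lesssim1+\|Q\|_2^2$. Thus $\|G\|_p\lesssim1$.

\emph{Lipschitz estimate.} The block $G_j=\Delta_jG$ solves
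$$\big(D_t+|D|^\alpha\big)G_j=\Delta_jF+\Delta_j(G\cdot\nabla v)-[\Delta_j,v\cdot\nabla]G .$$
By the previous step and \eqref{A}, $\|v(\cdot+y)-v\|_{24}\lesssim|y|^{1-\sigma}+|y|$. In view of \eqref{com}, of the bound for $\|G\|_{24}$ and of Proposition \ref{pF}, the right-hand side is $O(2^{j\sigma})$ in $L^{12}$. We apply Proposition \ref{known}(1) to each component of $G_j$, $j\ge0$, and then Bernstein's inequality:
$$\|G_j(t)\|_\infty\lesssim2^{j/4}\big(\|G_j(0)\|_{12}+2^{j(\sigma-\alpha)}\big).$$
This is summable, because $G(0)\in H^2$ and $\alpha-\sigma>1/3$. We conclude with the inequality $\|u\|_{W^{1,\infty}}\lesssim\|u\|_2+\sum_{j\ge0}\|G_j\|_\infty$.
\end{proof}

\subsection{The forced Navier-Stokes system}\label{s42}

In this subsection all implicit constants are absolute, and the letters $u$ and $w$ refer to a new decomposition. For a parameter $\Lambda\ge1$ we set
$$W=1-e^{-r^2},\qquad K=\frac{2\Lambda\la r\ra}{\Lambda+\la r\ra},\qquad\|\varphi\|_K^2=\|\nabla\varphi\|_2^2+\int K|\varphi|^2dx .$$
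We shall use that
$$r^2e^{-r^2}\le W\le\min(r^2,1),\qquad1\le\min(\Lambda,\la r\ra)\le K\le2\min(\Lambda,\la r\ra),\qquad|\nabla K|\le2 .$$

\begin{lem}\label{lform}
Let $u\in H^\infty$ be meridional and divergence free, with $\curl u=r\zeta e_\theta$. Set $Y=\int W\zeta^2dx$ and $Z=\|\nabla u\|_2^2$. For every axisymmetric function $\varphi\in H^1$,
\begin{align}
\int\frac{|u^r|}r\varphi^2dx&\lesssim\sqrt Y\,\|\varphi\|_{H^1}^2,\label{f1}\\
\int|\nabla u|\varphi^2dx&\lesssim\big(\sqrt Y+\Lambda^{-1}\sqrt Z\big)\|\varphi\|_K^2 .\label{f2}
\end{align}
\end{lem}

\begin{proof}
By the Biot-Savart law, we write $u=u'+u''$ with $\curl u'=e^{-r^2}\curl u$ and $\curl u''=W\curl u$. Then $\|\nabla u'\|_2\le\sqrt Y$. Lemma \ref{lBS}, applied to $u''$, shows that
$$\frac{|u^r|}r\le V_1+V_2,\qquad|\nabla u|\le V_1+V_2+rV_3,\qquad\|V_1\|_2+\|V_2\|_6+\|V_3\|_2\lesssim\sqrt Y .$$
The terms $V_1$ and $V_2$ are handled by the embedding $H^1\subset L^4\cap L^{12/5}$. This proves \eqref{f1}. For \eqref{f2}, it remains to estimate
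$$\int_{r\le\Lambda}rV_3\varphi^2dx+\int_{r\ge\Lambda}|\nabla u|\varphi^2dx\lesssim\big(\sqrt Y+\Lambda^{-1}\sqrt Z\big)\Big(\int Kr\varphi^4dx\Big)^{1/2}.$$
The region $r\le1$ contributes $O(\|\varphi\|_{H^1}^4)$ to the last integral. For $r\ge1$, we use the function $\psi=\sqrt K\,r^2\la r\ra^{-1}\varphi^2$, which satisfies $|\nabla\psi|\lesssim r(\sqrt K|\varphi||\nabla\varphi|+\varphi^2)$. The Gagliardo-Nirenberg inequality in the half-plane gives
$$\int_{r\ge1}Kr\varphi^4dx\lesssim\iint\psi^2\,dr\,dz\lesssim\Big(\iint|\nabla\psi|\,dr\,dz\Big)^2\lesssim\|\varphi\|_K^4 .\qedhere$$
\end{proof}

In the next statement it is essential that $\eta$ does not depend on $T$ or on the energy.

\begin{prop}\label{pNS}
There is an absolute constant $\eta>0$ with the following property. Let $v$ be a smooth meridional solution of \eqref{NS} on $[0,T]$, with $f\in L^2(0,T;H^\infty)$ meridional. Assume that $v_0=u_0+w_0$, where $u_0,w_0\in H^\infty$ are meridional and divergence free, and that
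\begin{equation}\label{small}
\|\nabla^2u_0\|_2+\|w_0\|_{H^{1/2}}+\|f\|_{L^2_TH^{-1/2}}\le\eta .
\end{equation}
Then $\|\nabla v\|_{L^4_TL^2}$ is bounded by an increasing function of $T$ and $\|\nabla u_0\|_2$.
\end{prop}

\begin{proof}
We consider the linear problem
\begin{equation}\label{lin}
\partial_ty-\Delta y+\cP\big(\curl y\times v+Ky\big)=\cP h,\qquad y(0)=y_0 ,
\end{equation}
with $\dive y_0=0$. Its coefficients are bounded with all their spatial derivatives, and it preserves meridional fields. Let $w$ be its solution for $(y_0,h)=(w_0,f)$, and let $u=v-w$. Since $\cP(v\cdot\nabla v)=\cP(\curl v\times v)$, we have
\begin{equation}\label{u}
\partial_tu-\Delta u+\cP(\curl u\times v)=\cP(Kw),\qquad u(0)=u_0 .
\end{equation}
Let $\zeta$, $Y$ and $Z$ be associated with $u$ as in Lemma \ref{lform}, and put $\gamma(t)=\|\nabla w(t)\|_3^2$. We assume that, on an interval $[0,T']$,
\begin{equation}\label{boot}
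Y\le\delta^2,\qquad Z\le\delta^2\Lambda^2,\qquad\int_0^{T'}\gamma\le1,
\end{equation}
and we shall improve these three bounds. We have $\int|\nabla w|\varphi^2\lesssim\sqrt\gamma\,\|\varphi\|_2\|\nabla\varphi\|_2$. By Lemma \ref{lform}, we can fix the absolute constant $\delta$ so small that, for axisymmetric $\varphi$,
\begin{equation}\label{form}
\int|\nabla v|\varphi^2dx\le\frac14\|\varphi\|_K^2+C\gamma\|\varphi\|_2^2,\qquad\int\frac{|v^r|}r\varphi^2dx\le\frac1{10}\|\varphi\|_{H^1}^2+C\gamma\|\varphi\|_2^2 .
\end{equation}

\emph{The rough part.} Let $y$ be a meridional solution of \eqref{lin}. We have $\int(\curl y\times v)\cdot y=\int(y\cdot\nabla v)\cdot y$. Since $K\ge1$, the energy estimate and \eqref{form} with $\varphi=|y|$ give
\begin{equation}\label{y0}
\frac d{dt}\|y\|_2^2+\|y\|_K^2\lesssim\gamma\|y\|_2^2+\|h\|_{H^{-1}}^2 .
\end{equation}
The field $H=\curl y$ satisfies
$$\partial_tH+v\cdot\nabla H-\Delta H+KH=H\cdot\nabla v-\nabla K\times y+\curl h,$$
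so that, in the same way,
$$\frac d{dt}\|H\|_2^2+\|H\|_K^2\lesssim\gamma\|H\|_2^2+\|y\|_2^2+\|h\|_2^2 .$$
By Gronwall's lemma, $y$ is bounded in $L^\infty_{T'}H^s\cap L^2_{T'}H^{s+1}$ for $s=0$ and $s=1$. More precisely, for these two values,
\begin{equation}\label{ys}
\|y\|_{L^2_{T'}H^{s+1}}+\|y\|_{L^4_{T'}H^{s+1/2}}\lesssim\|y_0\|_{H^s}+\|h\|_{L^2_{T'}H^{s-1}} .
\end{equation}
Averaging over the isometries that fix the axis, followed by $\cP$, is a projection onto the meridional divergence free fields. It is bounded on every $H^s$. We may therefore interpolate the linear map $(y_0,h)\mapsto y$, and \eqref{ys} holds for $s=1/2$. Together with \eqref{y0}, this gives
\begin{equation}\label{w}
\int_0^{T'}\gamma+\|w\|_{L^4_{T'}H^1}^2+\int_0^{T'}\|w\|_K^2\lesssim\eta^2 .
\end{equation}

\emph{Estimate of $Y$.} By \eqref{u}, $\zeta$ solves \eqref{zeta} with $f$ replaced by $Kw$. We multiply this equation by $W\zeta$ and set $\varphi=re^{-r^2/2}\zeta$. We have $W(0)=0$, $W'=2re^{-r^2}$ and $W''-W'/r=-4r^2e^{-r^2}$. Integrating by parts, we obtain
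$$\frac12Y'+\mathcal D\le\int\frac{v^r}r\varphi^2dx+\int\frac{K|w|}r\,|\nabla(W\zeta)|\,dx,\qquad\mathcal D:=\int W|\nabla\zeta|^2dx+2\|\varphi\|_2^2 .$$
The function $\chi=re^{-r^2/2}$ satisfies $\Delta\chi=(r^2-4+r^{-2})\chi$. Hence
$$\|\nabla\varphi\|_2^2+\int\big(r^2+r^{-2}\big)\varphi^2dx=\int\chi^2|\nabla\zeta|^2dx+4\|\varphi\|_2^2\le2\mathcal D .$$
In particular $\|\varphi\|_{H^1}^2\le2\mathcal D$ and $\|\varphi/r\|_2^2\le2\mathcal D$. Since $K\le2\la r\ra$, we also have
$$\frac Kr|\nabla(W\zeta)|\lesssim\sqrt W|\nabla\zeta|+\frac{|\varphi|}r .$$
Using \eqref{form} and $\|\varphi\|_2^2\le Y$, we find $Y'\lesssim\gamma Y+\|w\|_2^2$. By \eqref{axi}, $Y(0)\lesssim\|\nabla^2u_0\|_2^2$. Thus \eqref{w} yields
\begin{equation}\label{Y}
Y\lesssim\eta^2\quad\text{on }[0,T'] .
\end{equation}

\emph{Estimate of $Z$.} We take the curl of \eqref{u} and multiply by $\curl u$. The second inequality in \eqref{form} and the bound $K\le2\Lambda$ give
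$$Z'\le(1+C\gamma)Z+C\|Kw\|_2^2\le(1+C\gamma)Z+C\Lambda\|w\|_K^2 .$$
Therefore, for $\eta\le1$,
\begin{equation}\label{Z}
Z\le Ce^T\big(\|\nabla u_0\|_2^2+\Lambda\big).
\end{equation}

\emph{Choice of the parameters.} None of the constants above depends on $\Lambda$. We choose $\Lambda$, in terms of $T$ and $\|\nabla u_0\|_2$, so that the right-hand side of \eqref{Z} is at most $\delta^2\Lambda^2/2$. We choose the absolute constant $\eta$ so that \eqref{Y} and \eqref{w} give $Y\le\delta^2/2$ and $\int\gamma\le1/2$. The inequalities \eqref{boot} are then strict at $t=0$, and by continuity they hold on $[0,T]$. Finally, $\|\nabla v\|_{L^4_TL^2}\le T^{1/4}\delta\Lambda+C\eta$.
\end{proof}

\section{Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{th1}]
The classical energy method (see \cite{BCD}) provides a unique local solution of \eqref{B} in $C([0,T^*);H^m)$. It keeps the symmetry of the data and satisfies
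\begin{equation}\label{Hm}
\frac d{dt}\|(v,\rho)\|_{H^m}^2\lesssim\big(1+\|\nabla v\|_\infty+\|\nabla\rho\|_\infty\big)\|(v,\rho)\|_{H^m}^2 .
\end{equation}
In particular, it is bounded in $H^3$ on an interval $[0,t_0]$ determined by $\|(v_0,\rho_0)\|_{H^3}$.

Assume first that the data are in $H^\infty$, and let $T<T^*$. By Proposition \ref{pLip} and Lemma \ref{lw}, the field $v-w_1$ is bounded in $W^{1,\infty}$ on $[0,T]$.

In case (a), $\cN\cP$ has order $-\alpha$. Thus $w_1$ and $v$ are bounded in $C^\alpha=C^{1-\beta}$. By Proposition \ref{known}(3), $\rho$ is bounded in $C^\delta$ for $t\ge t_0/2$, for some $\delta\in(0,\beta)$. Then $w_1$ and $v$ are bounded in $C^{1-\beta+\delta}$ for these times. The same proposition now bounds $\|\nabla\rho\|_\infty$ for $t\ge t_0$, and this in turn bounds $\|\nabla w_1\|_\infty$.

In case (b), $\cN\cP$ has order $-1$, and Proposition \ref{known}(2) gives
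$$\|\nabla v(t)\|_\infty\lesssim1+\|\rho(t)\|_{B^0_{\infty,1}}\lesssim1+\int_0^t\|\nabla v\|_\infty .$$
Hence $\nabla v$ is bounded, and so is $\nabla\rho$ by the transport equation.

In both cases, $\|\nabla v\|_\infty+\|\nabla\rho\|_\infty$ is bounded on $[0,T]$ in terms of upper bounds for $T$, $\|(v_0,\rho_0)\|_{H^3}$ and $\|\la x\ra\rho_0\|_\infty$. By \eqref{Hm}, $T^*=\infty$.

For general data, we apply this to $e^{\varepsilon\Delta}(v_0,\rho_0)$, $0<\varepsilon\le1$. These data have the required symmetry and satisfy uniform bounds. The corresponding solutions are thus bounded in $L^\infty(0,T;H^m)$ for every $T$. An $L^2$ estimate of the difference shows that they converge to $(v,\rho)$ on $[0,T^*)$. The $H^m$ norm of $(v,\rho)$ therefore cannot blow up in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $T>0$. For $0<\lambda\le1$, the system \eqref{NS} is invariant under the dilation
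$$v_\lambda(t,x)=\lambda v(\lambda^2t,\lambda x),\qquad f_\lambda(t,x)=\lambda^3f(\lambda^2t,\lambda x).$$
We split the dilated initial velocity into $u_0=\Delta_{-1}v_\lambda(0)$ and $w_0=v_\lambda(0)-u_0$. By Plancherel's theorem,
\begin{align*}
\|\nabla^2u_0\|_2^2+\|w_0\|_{H^{1/2}}^2&\lesssim\int\min(\lambda^3|\xi|^3,1)\,|\xi|\,|\widehat{v_0}(\xi)|^2d\xi,\\
\|f_\lambda\|_{L^2(0,\lambda^{-2}T;H^{-1/2})}^2&\lesssim\int_0^T\!\!\int\big(\lambda^{-2}+|\xi|^2\big)^{-1/2}|\widehat f(t,\xi)|^2d\xi\,dt .
\end{align*}
Both right-hand sides tend to $0$ with $\lambda$, by dominated convergence. After a dilation and a change of $T$, we may thus assume \eqref{small}.

The regularized fields $S_nu_0$, $S_nw_0$ and $S_nf$ are meridional and still satisfy \eqref{small}. Let $v_n$ be the corresponding smooth solution. Proposition \ref{pNS} and the energy inequality bound $v_n$ in $L^4_tH^1$ on its interval of existence within $[0,T]$, uniformly in $n$. By Serrin's criterion, $v_n$ exists on $[0,T]$. By the Aubin-Lions lemma, a subsequence converges to a solution $v\in L^\infty_TL^2\cap L^4_TH^1$ of \eqref{NS}. Then $v\cdot\nabla v\in L^2_TL^{3/2}\subset L^2_TH^{-1/2}$, and the regularity theory for the Stokes system gives $v\in C([0,T];H^{1/2})\cap L^2_TH^{3/2}$.

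This class is contained in $L^4_TH^1$. The difference $d$ between $v$ and another solution in it satisfies $\frac d{dt}\|d\|_2^2\lesssim\|\nabla v\|_2^4\|d\|_2^2$, so that $d=0$. Since $T$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(v_n,\rho_n)$ be the solution with data $(S_nv_0,S_n\rho_0)$. It is global by Theorem \ref{thHR}, and it is smooth. The force $f_n=\rho_ne_z$ is bounded in $L^\infty(\RR_+;L^p)$, and $L^p\subset H^{-1/2}$. Hence
$$\|(f_n)_\lambda\|_{L^2(0,\lambda^{-2}T;H^{-1/2})}\lesssim\lambda^{2-3/p}\,T^{1/2}\|\rho_0\|_p .$$
Since $p>3/2$, the dilation in the previous proof can be chosen independently of $n$ and $\kappa$. Thus $v_n$ is bounded in the class \eqref{FK}, uniformly in $n$ and $\kappa$. Along a subsequence, $v_n$ converges strongly in $L^2_{\rm loc}(\RR_+;L^3_{\rm loc})$ and $\rho_n$ converges weakly-$*$ in $L^\infty(\RR_+;L^p)$. As $1/p+1/3<1$, we can pass to the limit in both equations. The continuity of $v$ in $H^{1/2}$ follows from Theorem \ref{th2} and the uniqueness argument above.
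\end{proof}

\end{document}
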